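\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nm}[2]{\|#2\|_{#1}}
\newcommand{\av}[2]{\langle #2\rangle_{#1}}

\begin{document}
\begin{center}
{\LARGE\bf The exact threshold for stabilization in Keller--Segel--fluid systems with singular sensitivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} In smoothly bounded domains $\Om\subset\R^N$ we study
\begin{align*}
 n_t+u\cdot\na n&=\Delta n-\na\cdot(nS(c)\na c)\\
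 c_t+u\cdot\na c&=\Delta c-c+n\\
 u_t+\kappa(u\cdot\na)u&=\Delta u+\na P+n\na\phi,\qquad \na\cdot u=0
\end{align*}
with $S\ge0$. We show that $sS(s)\le1$ for all $s>0$ is the exact condition for convergence to homogeneous equilibria. For the singular sensitivity $S(c)=\chi/c$ it reads
\[
 \chi\le1 .
\]
Under this condition, data of any size lead to global weak solutions which become classical after some time and converge exponentially. This holds for $N\in\{2,3\}$, including the three-dimensional Navier--Stokes case, and without fluid in every dimension. Moreover, every global classical solution is bounded and converges. If the condition fails at a single point, there are nonconstant steady states in some ball.
\end{quote}

\section{Introduction}
\subsection{Chemotaxis--fluid models}
Cells which follow a chemical signal in a liquid are carried by the flow, and they drive it through their weight. Since \cite{Tuval}, this has been modelled by coupling chemotaxis equations to the Stokes or Navier--Stokes system.

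If the cells consume the signal, the dynamics are well understood. Planar solutions are smooth and converge to constants \cite{W12,W14}. In the three-dimensional Navier--Stokes case there are global weak solutions, and these eventually become smooth and converge \cite{W16,W17}. Global smoothness has recently been proved for the Stokes coupling in $\R^3$ and for the fluid-free system in all dimensions \cite{SWY1,SWY2}.

If the cells produce the signal, the feedback may create patterns, and a basic question is when it does. We consider
\begin{equation}\label{sys}
\begin{cases}
 n_t+u\cdot\na n=\Delta n-\na\cdot(nS(c)\na c),\\
 c_t+u\cdot\na c=\Delta c-c+n,\\
 u_t+\kappa(u\cdot\na)u=\Delta u+\na P+n\na\phi,\quad\na\cdot u=0
\end{cases}
\qquad\text{in }\Om\times(0,\infty),
\end{equation}
where $\kappa\in\{0,1\}$ and $\Om\subset\R^N$ is a bounded domain with smooth boundary, together with
\begin{equation}\label{bc}
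 \partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Om,\qquad (n,c,u)(\cdot,0)=(n_0,c_0,u_0).
\end{equation}

\subsection{Singular sensitivity}
The Weber--Fechner law leads to $S(c)=\chi/c$. Without fluid, classical solutions are then global and bounded if $\chi<\sqrt{2/N}$ \cite{W11,Fujie}, and in slightly larger ranges \cite{Lankeit,Le}. Weak solutions are known for $\chi<\sqrt{(N+2)/(3N-4)}$ \cite{W11}, and solutions in a much weaker, generalized sense for larger $\chi$ \cite{LW}.

The coupled problem was introduced by Black, Lankeit and Mizukami \cite{BLM}. They proved global classical solvability for $\chi<\sqrt{2/N}$ if $N=2$, or if $N=3$ and $\kappa=0$, and left open whether these solutions are bounded. Generalized solutions were constructed in \cite{BLM2}, and in the plane classical solvability was extended slightly beyond $\chi=1$ in \cite{Liu}. For elliptic signal equations see \cite{AH}.

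Much less is known about the large-time behaviour. Linearizing the first two equations of \eqref{sys} at a homogeneous state $(m,m,0)$ gives a system which does not involve $u$. A Neumann eigenfunction with eigenvalue $\lambda>0$ has growth rates $\omega$ determined by
\[
 (\omega+\lambda)(\omega+\lambda+1)=\lambda\,mS(m),
\]
so that, as already observed in \cite{KS}, it grows precisely if $mS(m)>1+\lambda$. In large domains $\lambda$ can be arbitrarily small. Hence, for $S\ge0$, all homogeneous states are linearly stable in all domains if and only if $sS(s)\le1$ for all $s>0$.

Whether this condition also governs large solutions has, to our knowledge, been open even without fluid. Winkler and Yokota \cite{WY} proved convergence for sufficiently small $\chi$. Ahn \cite{Ahn} reached $\chi\le\frac12$ in convex domains of dimension $N<8$, and \cite{BLM3} treats more general $S$ under a smallness condition. For the parabolic--elliptic simplification, eventual smoothness and convergence in dimensions three and four were obtained in \cite{AKL}.

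\subsection{From linear to global stability. Results of this work}
We assume that
\begin{equation}\label{S}
 S\in C^2((0,\infty)),\qquad 0\le sS(s)\le1\quad\text{for all }s>0 .
\end{equation}
With $A$ denoting the Stokes operator in $L^2_\sigma(\Om)$, and with some $\vartheta>N$ and $\alpha\in(\frac N4,1)$, we require as in \cite{BLM} that
\begin{equation}\label{data}
\begin{gathered}
 0\le n_0\in C^0(\Ombar),\quad n_0\not\equiv0,\qquad c_0\in W^{1,\vartheta}(\Om),\quad \min_{\Ombar}c_0>0,\\
 u_0\in D(A^\alpha),\qquad \phi\in C^2(\Ombar).
\end{gathered}
\end{equation}
We write $\nm p\cdot$ for the norm of $L^p(\Om)$ and put $m:=\frac1{|\Om|}\io n_0$. A global classical solution is one with $n\ge0$, $c>0$ and $n,c,u\in C^0(\Ombar\times[0,\infty))\cap C^{2,1}(\Ombar\times(0,\infty))$. Weak solutions are distributional solutions, see Definition \ref{def:weak}.

\begin{thm}\label{thm1}
Let $N\in\{2,3\}$ and $\kappa\in\{0,1\}$. There is $\mu>0$, depending only on $\Om$, such that the following holds whenever \eqref{S} and \eqref{data} are satisfied.
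\begin{enumerate}
\item[\rm(i)] Problem \eqref{sys}, \eqref{bc} has a global weak solution for which there are $T,C>0$ such that $n,c,u\in C^{2,1}(\Ombar\times[T,\infty))$, the equations and boundary conditions hold classically for $t\ge T$ with some pressure $P$, and
\begin{equation}\label{decay}
 \nm\infty{n(t)-m}+\nm\infty{c(t)-m}+\nm\infty{u(t)}\le Ce^{-\mu t}\qquad\text{for all }t\ge T.
\end{equation}
\item[\rm(ii)] Every global classical solution of \eqref{sys}, \eqref{bc} satisfies \eqref{decay} with $T=0$ and some $C>0$.
\end{enumerate}
\end{thm}

Part (ii) shows that all solutions constructed in \cite{BLM} are bounded, and it determines their limit. Part (i) is the counterpart of \cite{W16,W17} for signal production. Without fluid, there is no restriction on the dimension.

\begin{thm}\label{thm2}
Let $N\ge4$, and consider the first two equations of \eqref{sys} with $u\equiv0$. If \eqref{S} holds and $n_0,c_0$ are as in \eqref{data}, then both conclusions of Theorem \ref{thm1} hold, again with $\mu$ depending only on $\Om$.
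\end{thm}

The upper bound in \eqref{S} cannot be relaxed. This comes from the classical mechanism of \cite{KS,Schaaf,LNT}, and we include the short proof.

\begin{thm}\label{thm3}
Let $N\ge2$ and $S\in C^2((0,\infty))$, and suppose that $s_0S(s_0)>1$ for some $s_0>0$. Then there is a ball $\Om\subset\R^N$ in which \eqref{sys} with $\phi\equiv0$ has a positive nonconstant classical steady state $(n,c,0)$ satisfying the boundary conditions.
\end{thm}

Thus, for $S(c)=\chi/c$, convergence to constants holds for all domains and all data if and only if $\chi\le1$. This threshold depends neither on the dimension nor on the presence of a fluid. The theorems do not decide whether singularities occur before time $T$, and they do not assert uniqueness of weak solutions.

\subsection{Technical challenges and plan of the paper}
Functionals of the form $\io n\log n-a\io n\log c$ have long been used to derive a priori bounds \cite{NSY,Biler,Lankeit}. Our starting point is that
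\[
 \io n\log n-\frac12\io n\log c+\frac12\io c
\]
is an exact Lyapunov functional throughout the range \eqref{S}, for every incompressible flow (Lemma \ref{lem:id}). A correction term turns this into exponential decay in $L^1(\Om)$ (Lemma \ref{lem:decay}). For the different class of local sensing models, a Lyapunov functional under an analogous condition was found in \cite{DLTW}.

The main work is to pass from this entropy level to pointwise bounds. The functionals $\io n^pc^{-r}$ of \cite{W11,BLM} require $p\chi^2<1$. They therefore do not reach $p>\frac N2$ if $\chi\ge\sqrt{2/N}$, and at $\chi=1$ they give no $p>1$ at all. At this endpoint the entropy does not even directly control $\io|\na n|^2/n$. We rely instead on its dissipation term $\io(n-c)^2/c$.

For $N\le3$ (Section \ref{sec:low}) we combine this term with Nash's smoothing estimate \cite{Nash}, which is insensitive to the drift and was used for an elliptic signal equation in \cite{AH}. This yields times at which $c$ is uniformly close to $m$. From such a time on, a weighted estimate in the manner of \cite{W11,Tao} traps the solution. No information on the size of $u$ enters, which is why three-dimensional Navier--Stokes flows can be admitted.

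For $N\ge4$ (Section \ref{sec:high}) the entropy is too weak for that argument. We localize it and use an induction over dyadic parabolic cylinders, in the tradition of \cite{CKN}. Localized entropies and heat decompositions also appear, for signal consumption, in \cite{SWY1,SWY2}. Section \ref{sec:decay} turns the resulting bounds into uniform decay, and Section \ref{sec:weak} constructs the weak solutions and proves the theorems.

\section{Basic properties and entropy estimates}
We assume \eqref{S} and \eqref{data} until the proof of Theorem \ref{thm3}. If $N\ge4$, it is understood that $u\equiv0$ and that the fluid equation is omitted.

Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Following \cite{W16}, we let $Y_\eps:=(1+\eps A)^{-1}$ and consider, along with \eqref{bc},
\begin{equation}\label{app}
\begin{cases}
 n_t+u\cdot\na n=\Delta n-\na\cdot(n\eta(\eps n)S(c)\na c),\\
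 c_t+u\cdot\na c=\Delta c-c+n,\\
 u_t+\kappa(Y_\eps u\cdot\na)u=\Delta u+\na P+n\na\phi,\quad\na\cdot u=0 .
\end{cases}
\end{equation}

\begin{lem}\label{lem:app}
For each $\eps\in(0,1)$, problem \eqref{app}, \eqref{bc} has a global classical solution.
\end{lem}
\begin{proof}
The usual fixed point argument (see \cite[Lemma 2.1]{BLM} and \cite{W16}) gives a local solution, which can be continued as long as $\nm\infty n+\|c\|_{W^{1,\vartheta}(\Om)}+\nm2{A^\alpha u}$ stays bounded. The singularity of $S$ is harmless because $c\ge e^{-t}\min c_0$ by comparison.

Constants above $2/\eps$ solve the first equation, so $n\le\max\{2/\eps,\nm\infty{n_0}\}$. On bounded time intervals, the energy identity then bounds $\nm2u$, and hence $\nm\infty{Y_\eps u}$. The third equation is now linear with bounded coefficients, and the semigroup estimates bound $\nm2{A^\alpha u}$. In the same way the second equation bounds $\|c\|_{W^{1,\vartheta}(\Om)}$.
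\end{proof}

Up to the end of Section \ref{sec:decay}, $(n,c,u)$ denotes either one of these solutions or, for $\eps=0$, any global classical solution of \eqref{sys}, \eqref{bc}. Constants $C$ and times $T$ may depend on $\Om$, $\phi$ and the initial data, but never on $\eps$ or $t$. Decay rates $\mu>0$ depend only on $\Om$. All three may change from line to line.

By the maximum principle and by integration, for $t>0$ we have
\begin{equation}\label{mass}
 n>0,\qquad c\ge e^{-t}\min c_0,\qquad \io n=m|\Om|,\qquad \io c\le C .
\end{equation}
We abbreviate
\[
 \sigma:=\eta(\eps n)\,cS(c)\in[0,1],\qquad J:=\na n-\sigma n\frac{\na c}c,\qquad f:=\frac{n-c}{\sqrt c},
\]
so that $n_t+u\cdot\na n=\na\cdot J$ and $J\cdot\nu=0$ on $\partial\Om$. For $a\ge0$ and $b>0$ let $\Phi(a|b):=a\log\frac ab-a+b$. The inequality $\log s\le s-1$ shows that
\begin{equation}\label{Phi}
 (\sqrt a-\sqrt b)^2\le\Phi(a|b)\le\frac{(a-b)^2}b .
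\end{equation}

Everything that follows rests on one pointwise identity.

\begin{lem}\label{lem:id}
The function $F:=\frac12\Phi(n|m)+\frac12\Phi(n|c)\ge0$, whose partial derivatives are $F_n=\log\frac n{\sqrt{mc}}$ and $F_c=\frac12(1-\frac nc)$, satisfies
\begin{equation}\label{id}
\begin{split}
 &F_t+u\cdot\na F-\na\cdot(F_nJ+F_c\na c)\\
 &\qquad=-\frac12\Big(\frac{|J|^2}n+n\Big|\na\log\frac nc\Big|^2+\sigma(1-\sigma)\,n\frac{|\na c|^2}{c^2}+f^2\Big).
\end{split}
\end{equation}
\end{lem}
\begin{proof}
The left side equals $-\na F_n\cdot J-\na F_c\cdot\na c+F_c(n-c)$, and $F_c(n-c)=-\frac12f^2$. With $X:=\na\log n$ and $Z:=\na\log c$ we have $J=n(X-\sigma Z)$, and
\begin{align*}
 \frac1n\big(\na F_n\cdot J+\na F_c\cdot\na c\big)
 &=\big(X-\tfrac12Z\big)\cdot(X-\sigma Z)-\tfrac12(X-Z)\cdot Z\\
 &=|X|^2-(1+\sigma)X\cdot Z+\tfrac{1+\sigma}2|Z|^2\\
 &=\tfrac12|X-\sigma Z|^2+\tfrac12|X-Z|^2+\tfrac12\sigma(1-\sigma)|Z|^2.\qedhere
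\end{align*}
\end{proof}

If $\sigma\equiv1$, the right side of \eqref{id} vanishes whenever $n\equiv c$, whether or not $c$ is constant. The missing coercivity will come from the second equation, through a variant of the logarithmic Sobolev inequality.

\begin{lem}\label{lem:lsi}
There is $K=K(\Om)>0$ such that every positive $\psi\in C^1(\Ombar)$, with mean value $\bar\psi$, satisfies
\[
 \io\Phi(\psi|\bar\psi)+\io\psi\log^2\frac\psi{\bar\psi}\le K\io\frac{|\na\psi|^2}\psi .
\]
\end{lem}
\begin{proof}
By homogeneity we may assume $\bar\psi=1$. Put $v:=\sqrt\psi$. Then $0\le\bar v\le1$, and by Poincar\'e's inequality
\[
 \nm2{v-1}^2=2|\Om|(1-\bar v)\le2|\Om|(1-\bar v^2)=2\nm2{v-\bar v}^2\le C\nm2{\na v}^2 .
\]
Also $\nm2{v-1}^2\le2|\Om|$, so the Gagliardo--Nirenberg inequality gives
\[
 \io|v-1|^{2+\frac4N}\le C\|v-1\|_{W^{1,2}(\Om)}^2\nm2{v-1}^{\frac4N}\le C\nm2{\na v}^2 .
\]
It remains to note that $\Phi(v^2|1)+v^2\log^2(v^2)\le C(|v-1|^2+|v-1|^{2+4/N})$ for all $v>0$.
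\end{proof}

\begin{lem}\label{lem:decay}
There is $\lambda\in(0,1)$, depending only on $\Om$, such that
\begin{gather}
 \nm1{n(t)-m}+\nm1{c(t)-m}\le Ce^{-2\lambda t}\qquad\text{for all }t\ge0,\label{L1}\\
 \int_0^\infty e^{4\lambda t}\io\Big(\frac{|J|^2}n+f^2+\frac{|\na c|^2}c\Big)\,dt\le C.\label{diss}
\end{gather}
\end{lem}
\begin{proof}
Let $\bar c$ be the mean value of $c(t)$, and put
\[
 E:=\io\Phi(c|m),\qquad I:=\io\frac{|\na c|^2}c,\qquad B:=|\Om|(\bar c-m)\log\frac{\bar c}m\ge0 .
\]
Since $\io(n-c)=|\Om|(m-\bar c)$, the Cauchy--Schwarz inequality and Lemma \ref{lem:lsi} give
\begin{equation}\label{cross}
 \io(n-c)\log\frac cm=\io(n-c)\log\frac c{\bar c}-B\le\frac K2\nm2f^2+\frac12I-B .
\end{equation}
The second equation yields $E'=-I+\io(n-c)\log\frac cm$. Integrating \eqref{id}, we thus find that $G:=\io F+\frac1{2K}E$ satisfies
\begin{equation}\label{G}
 G'\le-\frac12\io\frac{|J|^2}n-\frac14\nm2f^2-\frac1{4K}I-\frac1{2K}B .
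\end{equation}

We next bound $G$ by the dissipation. First, $\io\Phi(n|c)\le\nm2f^2$ by \eqref{Phi}. Second,
\[
 E=\io\Phi(c|\bar c)+|\Om|\Phi(\bar c|m)\le KI+B,
\]
because $\Phi(a|b)+\Phi(b|a)=(a-b)\log\frac ab$. Third,
\[
 \Phi(n|m)=\Phi(n|c)+\Phi(c|m)+(n-c)\log\frac cm,
\]
and the integral of the last term is estimated in \eqref{cross}. Hence $G\le C(\Om)(\nm2f^2+I+B)$. For some $\lambda=\lambda(\Om)\in(0,1)$, \eqref{G} therefore implies
\[
 G'+4\lambda G+\lambda\Big(\io\frac{|J|^2}n+\nm2f^2+I\Big)\le0 .
\]
As $G$ is continuous at $t=0$, we obtain \eqref{diss} and $G(t)\le G(0)e^{-4\lambda t}$. Now \eqref{L1} follows from the lower bound in \eqref{Phi}, from \eqref{mass} and from the Cauchy--Schwarz inequality.
\end{proof}

We also need two linear estimates which are independent of the flow. Let $U(t,s)$ be the evolution operator of $v_t+u\cdot\na v=\Delta v$ under Neumann boundary conditions. It preserves positivity and, since $u$ is solenoidal and vanishes on $\partial\Om$, it is a contraction in every $L^p(\Om)$.

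\begin{lem}\label{lem:lin}
{\rm(i)} For $1\le p\le\infty$ and $t>s\ge0$,
\[
 \nm\infty{U(t,s)\psi}\le C(\Om)\big(1+(t-s)^{-\frac N{2p}}\big)\nm p\psi .
\]
{\rm(ii)} Let $q\in(1,2]$ and $\delta>0$, let $h\ge0$ be bounded on $\Om\times(t_1,t_2)$, and put $v(t):=\int_{t_1}^te^{-(t-s)}U(t,s)h(s)\,ds$. Then
\[
 \int_{t_1}^{t_2}\io\frac{|\na v|^2}{\delta+v}\le C(q,\delta)\,(t_2-t_1)^{q-1}\int_{t_1}^{t_2}\io h^q .
\]
\end{lem}
\begin{proof}
(i) This is Nash's argument \cite{Nash}. For $v=U(\cdot,s)\psi$ we have $\nm1v\le\nm1\psi$ and $\frac d{dt}\nm2v^2=-2\nm2{\na v}^2$. The inequality $\nm2v^{2+4/N}\le C\|v\|_{W^{1,2}(\Om)}^2\nm1v^{4/N}$ then gives $\nm2{v(t)}\le C(1+(t-s)^{-N/4})\nm1\psi$. The adjoint equation has the same form, so the same bound holds from $L^2$ to $L^\infty$. Composition and interpolation finish the proof.

(ii) We test $v_t+u\cdot\na v=\Delta v-v+h$ by $\log(1+\frac v\delta)$ and use $\log(1+s)\le\frac{s^{q-1}}{q-1}$. With norms taken over $\Om\times(t_1,t_2)$, this gives
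\[
 \int_{t_1}^{t_2}\io\frac{|\na v|^2}{\delta+v}\le C\int_{t_1}^{t_2}\io hv^{q-1}\le C\|h\|_{L^q}\|v\|_{L^q}^{q-1}.
\]
The contraction property yields $\|v\|_{L^q}\le(t_2-t_1)\|h\|_{L^q}$.
\end{proof}

Finally, we recall from \cite{EI} that for each $R>0$ there is $C>0$ such that the Neumann heat kernel $\Gamma$ of $\Om$ satisfies
\begin{equation}\label{gauss}
 \Gamma(x,y,t)+\sqrt t\,\big(|\na_x\Gamma|+|\na_y\Gamma|\big)(x,y,t)\le Ct^{-\frac N2}e^{-\frac{|x-y|^2}{Ct}}\qquad\text{for }0<t\le R^2 .
\end{equation}
In particular, for $0<t\le1$ and $1\le p\le\infty$,
\begin{equation}\label{semi}
 \nm\infty{\na e^{t\Delta}\psi}\le Ct^{-\frac12-\frac N{2p}}\nm p\psi,\qquad
 \nm\infty{e^{t\Delta}\na\cdot\Psi}\le Ct^{-\frac12-\frac N{2p}}\nm p\Psi,
\end{equation}
the latter for vector fields with $\Psi\cdot\nu=0$ on $\partial\Om$. For the rest of the paper we fix
\[
 q_1:=\frac{N+2}{N+1}\qquad\text{and some}\qquad q\in(1,q_1).
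\]

\section{Eventual boundedness for $n$}
In this section we show that $\nm{8N}{n(t)}\le C$ for all large $t$, uniformly in $\eps$.

\subsection{The case $N\in\{2,3\}$}\label{sec:low}
The bound on $f$ controls $n$ in $L^2(\Om)$ in terms of $\nm\infty c^{1/2}$, and for $N\le3$ an $L^2$ bound for $n$ controls $\nm\infty c$. This loop is sublinear and can be closed.

\begin{lem}\label{lem:loop}
Let $N\le3$ and $\gamma:=\lambda/3$. Then
\[
 \int_0^\infty e^{\gamma t}\big(\nm\infty{c(t)-m}+\nm2{n(t)-m}\big)\,dt\le C .
\]
\end{lem}
\begin{proof}
Put $y:=\nm\infty{c-m}$ and $g:=\nm2f+\nm1{c-m}^{1/2}$. By Lemma \ref{lem:decay}, $\int_0^\infty e^{\lambda t}g^2\le C$, and hence also $\int_0^\infty e^{\gamma t}g\le C$. From $n-m=\sqrt c\,f+(c-m)$ we get
\[
 \nm2{n-m}\le(m+y)^{\frac12}g .
\]
For $\tau>0$, let $\mathcal Y:=\int_0^\tau e^{\gamma t}y$, which is finite. By the Cauchy--Schwarz inequality,
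\begin{equation}\label{nL2}
 \int_0^\tau e^{\gamma t}\nm2{n-m}\le C\big(1+\mathcal Y^{\frac12}\big).
\end{equation}
On the other hand, for $t\ge t_1\ge0$ we have
\begin{equation}\label{duh}
 c(t)-m=e^{-(t-t_1)}U(t,t_1)(c(t_1)-m)+\int_{t_1}^te^{-(t-s)}U(t,s)(n(s)-m)\,ds .
\end{equation}
With $t_1=0$, Lemma \ref{lem:lin}(i) gives
\[
 y(t)\le e^{-t}y(0)+\int_0^tk(t-s)\nm2{n(s)-m}\,ds,\qquad k(t):=Ce^{-t}\big(1+t^{-\frac N4}\big).
\]
Since $N\le3$ and $\gamma<1$, the function $e^{\gamma t}k(t)$ is integrable. So \eqref{nL2} implies $\mathcal Y\le C(1+\mathcal Y^{1/2})$. Thus $\mathcal Y\le C$ independently of $\tau$, and \eqref{nL2} completes the proof.
\end{proof}

When $c$ is close to $m$, a shift of $c$ makes the effective sensitivity small. The functional of \cite{W11} can then be used with any exponent.

\begin{lem}\label{lem:weight}
Let $p>1$ and $\delta_p:=\frac m{6\sqrt p}$. There is $C_p>0$ such that if $|c-m|\le\delta_p$ in $\Om\times[t_1,t_2)$, then
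\[
 \nm p{n(t)}\le C_p\Big(1+\min\Big\{\nm p{n(t_1)},\frac1{t-t_1}\Big\}\Big)\qquad\text{for all }t\in(t_1,t_2).
\]
\end{lem}
\begin{proof}
Let $r:=\frac{p-1}2$ and $v:=c-m+2\delta_p\in[\delta_p,3\delta_p]$. With $X:=\na\log n$, $Z:=\na\log v$ and $\hat\sigma:=\sigma v/c$ we have $J=n(X-\hat\sigma Z)$ and $0\le\hat\sigma\le6\delta_p/m=p^{-1/2}$. The transport terms integrate to zero, so
\[
 \frac d{dt}\io n^pv^{-r}=-\io n^pv^{-r}\mathcal Q-r\io n^pv^{-r-1}(n-c),
\]
where
\begin{align*}
 \mathcal Q&=p(p-1)|X|^2-\big(2pr+p(p-1)\hat\sigma\big)X\cdot Z+\big(r(r+1)+pr\hat\sigma\big)|Z|^2\\
 &=p(p-1)\Big|X-\frac{1+\hat\sigma}2Z\Big|^2+\frac{p-1}4(1-p\hat\sigma^2)|Z|^2\ge0 .
\end{align*}
As $v\in[\delta_p,3\delta_p]$ and $c\le2m$, the inequalities of Young and H\"older show that $z:=\io n^pv^{-r}$ satisfies $z'\le C-C^{-1}z^{1+1/p}$. By ODE comparison, $z(t)\le\max\{z(t_1),C\}$ and $z(t)\le C(1+(t-t_1)^{-p})$.
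\end{proof}

\begin{lem}\label{lem:low}
If $N\le3$, there are $T,C>0$ such that $\nm{8N}{n(t)}\le C$ for all $t\ge T$.
\end{lem}
\begin{proof}
Let again $y:=\nm\infty{c-m}$, and let $T>0$. By Lemma \ref{lem:loop} there is $t_1\in(T,T+1)$ with
\[
 y(t_1)+\nm2{n(t_1)-m}\le Ce^{-\gamma T}.
\]
We take $T$ so large that the right side is less than $\min\{1,\delta_2\}$. Let $[t_1,t_2)$ be the largest interval on which $y<\delta_2$. On this interval Lemma \ref{lem:weight} bounds $\nm2n$ independently of $T$, and interpolation with \eqref{L1} gives $\nm{7/4}{n(t)-m}\le Ce^{-2\lambda t/7}$.

We insert this into \eqref{duh} and use Lemma \ref{lem:lin}(i) with $p=\frac74$, for which $\frac N{2p}\le\frac67$. The result is
\[
 y(t)\le Ce^{-\gamma T}e^{-(t-t_1)}+Ce^{-2\lambda t/7}\qquad\text{for all }t\in[t_1,t_2),
\]
with $C$ independent of $T$. If $T$ is large enough, the right side is at most $\delta_2/2$, and hence $t_2=\infty$. It follows that $y(t)\to0$ as $t\to\infty$, uniformly in $\eps$. Lemma \ref{lem:weight} with $p=8N$ now gives the claim.
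\end{proof}

\subsection{The case $N\ge4$ and $u\equiv0$}\label{sec:high}
As observed in \cite{Fujie}, here $c\ge c_*$ in $\Om\times(0,\infty)$ with some constant $c_*>0$. Indeed, this follows from \eqref{mass} if $t\le2$, and for $t\ge2$ from
\[
 c(t)\ge\int_{t-2}^{t-1}e^{(t-s)(\Delta-1)}n(s)\,ds\ge e^{-2}m|\Om|\min_{\Ombar\times\Ombar\times[1,2]}\Gamma>0 .
\]

Fix $R>\operatorname{diam}\Om$. For $x_0\in\Om$, $t_0>R^2$ and integers $j\ge0$ we put
\[
 r_j:=2^{-j}R,\qquad Q_j:=(B_{r_j}(x_0)\cap\Om)\times(t_0-r_j^2,t_0),\qquad \av jg:=r_j^{-N-2}\iint_{Q_j}g .
\]
Thus $Q_0=\Om\times(t_1,t_0)$ with $t_1:=t_0-R^2$. We shall estimate the quantities
\[
 a_j:=\av j{n^q}^{1/q},\qquad b_j:=r_j\,\Big\langle\frac{n|\na c|}c\Big\rangle_j
\]
in terms of each other, with constants independent of $j$, $x_0$ and $t_0$. By \eqref{gauss},
\begin{equation}\label{ker}
 \Gamma(x,y,t-s)\le C\rho^{-N},\qquad(|\na_x\Gamma|+|\na_y\Gamma|)(x,y,t-s)\le C\rho^{-N-1},
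\end{equation}
where $\rho:=|x-y|+\sqrt{t-s}$. Moreover,
\begin{equation}\label{sep}
 \rho\ge\frac{r_i}4\qquad\text{if }(x,t)\in Q_{i+2},\ (y,s)\in Q_i\setminus Q_{i+1}\text{ and }s<t .
\end{equation}

The first estimate is linear.

\begin{lem}\label{lem:a}
There is $C_1>0$ such that $a_j\le C_1\big(1+\sum_{i=0}^{j-1}b_i\big)$ for all $j\ge1$.
\end{lem}
\begin{proof}
For $(x,t)\in Q_j$ we have $t-t_1\ge\frac34R^2$. The variation of constants formula, \eqref{mass} and \eqref{ker} therefore give
\[
 n(x,t)\le C+C\iint_{Q_0\cap\{s<t\}}\rho^{-N-1}\,\frac{n|\na c|}c(y,s)\,dy\,ds .
\]
By \eqref{sep}, the set $Q_i\setminus Q_{i+1}$ contributes at most $Cb_i$ if $i\le j-2$.

For $(y,s)\in Q_{j-1}$ we have $\rho\le5r_j$. Since $(N+1)q<N+2$, the norm of $\rho^{-N-1}$ in $L^q(Q_j\cap\{t>s\})$, as a function of $(x,t)$, is at most $Cr_j^{(N+2)/q-N-1}$. By Minkowski's inequality, $Q_{j-1}$ thus contributes at most $Cb_{j-1}$ to $a_j$.
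\end{proof}

The converse estimate uses the entropy and gains a power of the radius.

\begin{lem}\label{lem:b}
For each $M>0$ there is $C_2(M)>0$ such that if $j\ge3$ and $a_1,\dots,a_{j-1}\le M$, then $b_j\le C_2(M)\,r_j^{q-1}$.
\end{lem}
\begin{proof}
In this proof $C$ may depend on $M$. By \eqref{mass} and H\"older's inequality, $\av in\le C$ for $0\le i\le j$.

\emph{Step 1: the signal.} In $Q_0$ we write $c=v+w$, where
\begin{align*}
 v(t)&:=\int_{t_1}^te^{(t-s)(\Delta-1)}\big(n\mathbf 1_{Q_{j-2}}\big)(s)\,ds,\\
 w(t)&:=e^{(t-t_1)(\Delta-1)}c(t_1)+\int_{t_1}^te^{(t-s)(\Delta-1)}\big(n\mathbf 1_{Q_0\setminus Q_{j-2}}\big)(s)\,ds .
\end{align*}
Both functions are nonnegative. By \eqref{mass}, \eqref{ker} and \eqref{sep},
\begin{equation}\label{far}
 w+|\na w|\le C+C\sum_{i=0}^{j-3}(r_i^2+r_i)\av in\le C\qquad\text{in }Q_{j-1}.
\end{equation}
We have $c\ge\frac12(c_*+v)$, and $v$ vanishes for $t\le t_0-r_{j-2}^2$. So Lemma \ref{lem:lin}(ii) gives
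\begin{equation}\label{near}
 \Big\langle\frac{|\na v|^2}c\Big\rangle_{j-1}\le Cr_j^{2(q-1)}a_{j-2}^q\le Cr_j^{2(q-1)} .
\end{equation}
Also $\io v(t)\le\iint_{Q_{j-2}}n$, whence $\av{j-1}v\le Cr_j^2$. Altogether,
\begin{equation}\label{cloc}
 \Big\langle c+\frac{|\na c|^2}c\Big\rangle_{j-1}\le C .
\end{equation}

\emph{Step 2: the local entropy.} Choose a smooth function $0\le\zeta\le1$ which equals $1$ in $Q_j$, vanishes if $|x-x_0|\ge r_{j-1}$ or $t\le t_0-r_{j-1}^2$, and satisfies $|\zeta_t|+|\na\zeta|^2\le Cr_j^{-2}$. We multiply \eqref{id} by $\zeta^2$ and integrate over $Q_0$. No boundary integrals arise, because $J\cdot\nu=\partial_\nu c=0$ on $\partial\Om$. Since $F\ge0$ and $|F_c\na c|=\frac12|f||\na c|/\sqrt c$, we obtain
\[
 \frac12\iint\Big(\frac{|J|^2}n+f^2\Big)\zeta^2\le\iint\Big(2F\zeta|\zeta_t|+2|F_n||J|\zeta|\na\zeta|+|f|\frac{|\na c|}{\sqrt c}\zeta|\na\zeta|\Big).
\]
Young's inequality then yields
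\[
 \av j{f^2}\le Cr_j^{-2}\Big\langle F+nF_n^2+\frac{|\na c|^2}c\Big\rangle_{j-1}.
\]
As $c\ge c_*$, we have $n\log^2c\le n^q+|\log c|^{2q/(q-1)}\le n^q+C(1+c)$, and therefore $F+nF_n^2\le C(1+n^q+c)$. From $a_{j-1}\le M$, \eqref{cloc} and $n^2/c\le2f^2+2c$ we conclude that
\begin{equation}\label{nloc}
 \Big\langle\frac{n^2}c\Big\rangle_j\le Cr_j^{-2}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{far}, \eqref{near} and \eqref{nloc},
\[
 b_j\le\frac{r_j}{c_*}\av j{n|\na w|}+r_j\Big\langle\frac{n^2}c\Big\rangle_j^{\frac12}\Big\langle\frac{|\na v|^2}c\Big\rangle_j^{\frac12}\le Cr_j+Cr_j^{q-1}\le Cr_j^{q-1}.\qedhere
\]
\end{proof}

Small scales are now controlled by Lemma \ref{lem:b}, and the finitely many remaining scales by the decay of the dissipation.

\begin{lem}\label{lem:high}
If $N\ge4$ and $u\equiv0$, there are $T,C>0$ such that $\nm\infty{n(t)}\le C$ for all $t\ge T$.
\end{lem}
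\begin{proof}
Let $M:=3C_1$, and fix $j_0\ge3$ such that $C_2(M)\sum_{j\ge j_0}r_j^{q-1}\le1$. By \eqref{mass} and \eqref{diss},
\[
 \iint_{Q_0}\frac{n|\na c|}c\le\Big(\iint_{Q_0}(2f^2+2c)\Big)^{\frac12}\Big(\iint_{Q_0}\frac{|\na c|^2}c\Big)^{\frac12}\le Ce^{-2\lambda t_0}.
\]
So there is $T>R^2$ such that $\sum_{j<j_0}b_j\le1$ whenever $t_0\ge T$ and $x_0\in\Om$. For such points, Lemma \ref{lem:a} gives $a_1,\dots,a_{j_0}\le M$.

Suppose that $a_1,\dots,a_j\le M$ for some $j\ge j_0$. Then $\sum_{i=j_0}^jb_i\le1$ by Lemma \ref{lem:b}, and hence $a_{j+1}\le3C_1=M$ by Lemma \ref{lem:a}. Thus $a_j\le M$ for all $j\ge1$. Since $n$ is continuous, $a_j\to|B_1|^{1/q}n(x_0,t_0)$ as $j\to\infty$, which proves the lemma.
\end{proof}

\section{Uniform decay of $c$, $u$ and $n$}\label{sec:decay}
We treat all dimensions together again, and upgrade \eqref{L1} one component at a time.

\begin{lem}\label{lem:c}
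There are $T,C,\mu>0$ such that $\nm{4N}{n(t)-m}+\nm\infty{c(t)-m}\le Ce^{-\mu t}$ for all $t\ge T$.
\end{lem}
\begin{proof}
The estimate for $n$ follows by interpolation between \eqref{L1} and Lemma \ref{lem:low} or Lemma \ref{lem:high}. By \eqref{duh}, which holds in every dimension, and Lemma \ref{lem:lin}(i),
\[
 \nm\infty{c(t+1)-m}\le C\nm1{c(t)-m}+C\sup_{s\in(t,t+1)}\nm{4N}{n(s)-m}.\qedhere
\]
\end{proof}

Because $m\na\phi$ can be absorbed in the pressure, the fluid is driven only by the decaying force $(n-m)\na\phi$.

\begin{lem}\label{lem:u}
Let $N\le3$. There are $T,C,\mu>0$ such that
\begin{align}
 \nm2{u(t)}^2+\int_t^\infty\nm2{\na u(s)}^2\,ds&\le Ce^{-\mu t}\qquad\text{for all }t\ge0,\label{uen}\\
 \nm\infty{u(t)}&\le Ce^{-\mu t}\qquad\text{for all }t\ge T.\label{uinf}
\end{align}
\end{lem}
\begin{proof}
Let $\lambda_A>0$ be the first eigenvalue of $A$. Testing the third equation by $u$ gives
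\[
 \frac12\frac d{dt}\nm2u^2+\nm2{\na u}^2\le C\nm2{n-m}\nm2u .
\]
Hence $\nm2{u(t)}\le e^{-\lambda_At}\nm2{u_0}+C\int_0^te^{-\lambda_A(t-s)}\nm2{n(s)-m}\,ds$, which decays exponentially by Lemma \ref{lem:loop}. Integrating the same inequality over $(t,\infty)$ proves \eqref{uen}.

Next let $z:=\nm2{\na u}^2$. We test by $Au$ and use
\[
 \nm2{(Y_\eps u\cdot\na)u}\le\nm6{Y_\eps u}\nm3{\na u}\le Cz^{\frac34}\nm2{Au}^{\frac12}
\]
together with Lemma \ref{lem:c}. For large $t$ this gives $z'+\lambda_Az\le Cz^3+Ce^{-\mu t}$. By \eqref{uen}, each interval $(T,T+1)$ contains a time at which $z\le Ce^{-\mu T}$. If $T$ is large enough, ODE comparison shows that $Cz^2\le\lambda_A/2$ from that time on. Hence $z(t)\le Ce^{-\mu t}$ for $t\ge T+1$, with a possibly smaller $\mu$.

Finally, $D(A^{7/8})\hookrightarrow L^\infty(\Om)$, and $Y_\eps$ is a contraction in $D(A^{7/8})$. Put $M:=\sup_{s\in(t,t+1]}(s-t)^{3/8}\nm2{A^{7/8}u(s)}$. The variation of constants formula and $\|A^\beta e^{-\tau A}\|\le C\tau^{-\beta}$ yield
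\[
 M\le C\nm2{\na u(t)}+C\sup_{(t,t+1)}\nm2{n-m}+CM\sup_{(t,t+1)}\nm2{\na u}.
\]
For large $t$ the last term can be absorbed, and \eqref{uinf} follows.
\end{proof}

\begin{lem}\label{lem:all}
There are $T,C,\mu>0$ such that, for all $t\ge T$, we have $c(t)\ge\frac m2$ and
\[
 \nm\infty{n(t)-m}+\|c(t)-m\|_{W^{1,\infty}(\Om)}+\nm\infty{u(t)}\le Ce^{-\mu t}.
\]
\end{lem}
\begin{proof}
The lower bound for $c$ follows from Lemma \ref{lem:c}. Put $M:=\sup_{s\in(t,t+1]}(s-t)^{1/2}\nm\infty{\na c(s)}$. From $(c-m)_t=(\Delta-1)(c-m)+(n-m)-u\cdot\na c$ and \eqref{semi} we obtain
\[
 M\le C\nm\infty{c(t)-m}+C\sup_{(t,t+1)}\nm{4N}{n-m}+CM\sup_{(t,t+1)}\nm\infty u .
\]
By Lemmas \ref{lem:c} and \ref{lem:u}, $\nm\infty{\na c(t+1)}\le Ce^{-\mu t}$ for large $t$. The first equation and \eqref{semi} then give
\[
 \nm\infty{n(t+1)-m}\le C\nm1{n(t)-m}+C\sup_{(t,t+1)}\Big\|(n-m)u+\sigma n\frac{\na c}c\Big\|_{4N}\le Ce^{-\mu t}.\qedhere
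\]
\end{proof}

\section{Global weak solutions. Proofs of the theorems}\label{sec:weak}
\begin{df}\label{def:weak}
A \emph{global weak solution} of \eqref{sys}, \eqref{bc} consists of
\[
 n,c\in L^1_{\rm loc}([0,\infty);W^{1,1}(\Om)),\qquad u\in L^2_{\rm loc}([0,\infty);W^{1,2}_0(\Om)\cap L^2_\sigma(\Om))
\]
such that $n\ge0$ and $c>0$ a.e., the functions $nS(c)\na c$, $nu$ and $cu$ belong to $L^1_{\rm loc}(\Ombar\times[0,\infty))$, and
\begin{align*}
 -\iint n\varphi_t-\io n_0\varphi(0)&=\iint\big(-\na n+nS(c)\na c+nu\big)\cdot\na\varphi,\\
 -\iint c\varphi_t-\io c_0\varphi(0)&=\iint\big((-\na c+cu)\cdot\na\varphi+(n-c)\varphi\big),\\
 -\iint u\cdot\psi_t-\io u_0\cdot\psi(0)&=\iint\big((-\na u+\kappa u\otimes u):\na\psi+n\na\phi\cdot\psi\big)
\end{align*}
for all $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Om\times[0,\infty))$. In the fluid-free case $u\equiv0$, and the last identity is dropped.
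\end{df}

We now attach the index $\eps$ to the solutions from Lemma \ref{lem:app}, and write $\Om_\tau:=\Om\times(0,\tau)$.

\begin{lem}\label{lem:comp}
There are a sequence $\eps\searrow0$ and functions $n\ge0$, $c>0$ and $u$ such that, along this sequence and for every $\tau>0$:
\begin{enumerate}
\item[\rm(i)] $n_\eps$ is bounded in $L^{q_1}(\Om_\tau)$, and $n_\eps/\sqrt{c_\eps}$ is bounded in $L^2(\Om_\tau)$;
\item[\rm(ii)] $n_\eps\to n$, $c_\eps\to c$, $n_\eps u_\eps\to nu$ and $c_\eps u_\eps\to cu$ in $L^1(\Om_\tau)$ and a.e.;
\item[\rm(iii)] $u_\eps\to u$ in $L^2(\Om_\tau)$, while $\na u_\eps\rightharpoonup\na u$ and $\na\sqrt{c_\eps}\rightharpoonup\na\sqrt c$ in $L^2(\Om_\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{mass} and \eqref{diss}, $\sqrt{c_\eps}$ is bounded in $L^\infty(0,\tau;L^2)\cap L^2(0,\tau;W^{1,2})$, and hence in $L^{2(N+2)/N}(\Om_\tau)$. As $n_\eps=c_\eps+\sqrt{c_\eps}f_\eps$ with $f_\eps$ bounded in $L^2(\Om_\tau)$, we obtain (i). By the Cauchy--Schwarz inequality, $J_\eps$, $\na c_\eps$ and $n_\eps\na c_\eps/c_\eps$ are bounded in $L^1(\Om_\tau)$, and so is $\na n_\eps$.

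If $N\le3$, then $n_\eps$ and $c_\eps$ are bounded in $L^\infty(0,\tau;L^1)\cap L^1(0,\tau;L^2)$ by Lemma \ref{lem:loop}, and thus in $L^{5/2}(0,\tau;L^{5/4})$. Since $u_\eps$ is bounded in $L^2(0,\tau;L^6)$ by \eqref{uen}, the products $n_\eps u_\eps$ and $c_\eps u_\eps$ are bounded in $L^{30/29}(\Om_\tau)$.

The equations now bound the time derivatives of $n_\eps$ and $c_\eps$ in $L^1(0,\tau;(W^{1,\infty})^*)$, and that of $u_\eps$ in $L^1(0,\tau;(W^{3,2}_0\cap L^2_\sigma)^*)$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon}, $(n_\eps)$ and $(c_\eps)$ are precompact in $L^1(\Om_\tau)$, and $(u_\eps)$ is precompact in $L^2(\Om_\tau)$. A diagonal argument and Vitali's theorem give (ii) and (iii). Positivity of $c$ follows from \eqref{mass}.
\end{proof}

So far the chemotactic flux is only bounded in $L^1$, so it might concentrate. The next lemma excludes this.

\begin{lem}\label{lem:ui}
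Along the sequence from Lemma \ref{lem:comp}, the functions $|\na c_\eps|^2/c_\eps$ are uniformly integrable in $\Om_\tau$ for every $\tau>0$.
\end{lem}
\begin{proof}
Let $L>0$ and $h_\eps:=\min\{n_\eps,L\}$. Let $w_\eps$ solve the Neumann problem for
\[
 w_t+u_\eps\cdot\na w=\Delta w-w+h_\eps,\qquad w(0)=c_0 .
\]
Then $\delta:=e^{-\tau}\min c_0\le w_\eps\le M:=\max\{L,\nm\infty{c_0}\}$ in $\Om_\tau$. The difference $d:=w_\eps-w_{\eps'}$ satisfies
\[
 d_t+u_\eps\cdot\na d=\Delta d-d+h_\eps-h_{\eps'}-\na\cdot\big((u_\eps-u_{\eps'})w_{\eps'}\big).
\]
Testing by $d$ gives
\[
 \iint_{\Om_\tau}|\na d|^2\le M^2\iint_{\Om_\tau}|u_\eps-u_{\eps'}|^2+\iint_{\Om_\tau}|h_\eps-h_{\eps'}|^2 .
\]
So $(\na w_\eps)$ is a Cauchy sequence in $L^2(\Om_\tau)$, and $(|\na w_\eps|^2)$ is uniformly integrable for each fixed $L$.

The remainder $v_\eps:=c_\eps-w_\eps\ge0$ has zero initial data and source $(n_\eps-L)_+$. By Lemma \ref{lem:lin}(ii) and Lemma \ref{lem:comp}(i),
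\[
 \iint_{\Om_\tau}\frac{|\na v_\eps|^2}{\delta+v_\eps}\le C(\tau)\iint_{\Om_\tau}(n_\eps-L)_+^q\le C(\tau)L^{q-q_1},
\]
which tends to zero as $L\to\infty$, uniformly in $\eps$. The claim follows because
\[
 \frac{|\na c_\eps|^2}{c_\eps}\le\frac2\delta|\na w_\eps|^2+2\,\frac{|\na v_\eps|^2}{\delta+v_\eps}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm1} and \ref{thm2}}]
Part (ii) is Lemma \ref{lem:all} for $\eps=0$, combined with the continuity of the solution on $\Ombar\times[0,T]$. For part (i), let $(n,c,u)$ be the limit from Lemma \ref{lem:comp}.

\emph{The limit is a weak solution.} We write the chemotactic flux as
\[
 n_\eps\eta(\eps n_\eps)S(c_\eps)\na c_\eps=g_\eps\,\na\sqrt{c_\eps},\qquad g_\eps:=\frac{2\sigma_\eps n_\eps}{\sqrt{c_\eps}} .
\]
Here $g_\eps$ is bounded in $L^2(\Om_\tau)$ and converges a.e.\ to $2n\sqrt c\,S(c)$. By Egorov's theorem this convergence is uniform outside a set $\mathcal E$ of arbitrarily small measure. On $\mathcal E$, the $L^1$ norm of the flux is at most $C\|\na\sqrt{c_\eps}\|_{L^2(\mathcal E)}$, which is uniformly small by Lemma \ref{lem:ui}. In view of Lemma \ref{lem:comp}(iii), the flux therefore converges weakly in $L^1(\Om_\tau)$ to $nS(c)\na c$.

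Both $J_\eps=\sqrt{n_\eps}\cdot J_\eps/\sqrt{n_\eps}$ and $\na c_\eps=2\sqrt{c_\eps}\,\na\sqrt{c_\eps}$ are uniformly integrable, by \eqref{diss} and Lemma \ref{lem:comp}(ii). Hence $\na n_\eps\rightharpoonup\na n$ and $\na c_\eps\rightharpoonup\na c$ in $L^1(\Om_\tau)$. Finally, $Y_\eps u_\eps\to u$ in $L^2(\Om_\tau)$, because the contractions $Y_\eps$ converge strongly to the identity. We can thus pass to the limit in every term of the weak formulation of \eqref{app}.

\emph{Decay and eventual smoothness.} The estimates of Lemma \ref{lem:all} carry over to the limit. This gives \eqref{decay} for a.e.\ $t\ge T$, and shows that $n$, $c$, $1/c$, $\na c$ and $u$ are bounded for $t\ge T$. Testing the first equation of \eqref{app} by $n_\eps$, we also find $\na n\in L^2_{\rm loc}(\Ombar\times[T,\infty))$.

Thus $u$, $c$ and $n$ are energy solutions of linear Stokes or heat equations with the right sides
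\[
 n\na\phi-\kappa(u\cdot\na)u,\qquad n-c-u\cdot\na c,\qquad -(u+S(c)\na c)\cdot\na n-n\na\cdot(S(c)\na c).
\]
We treat them in this order, using temporal cut-offs and maximal $L^p$ regularity \cite{GS,LSU}. Each application improves the integrability of the gradient by the parabolic Sobolev embedding. After finitely many steps, all three components belong to $W^{2,1}_p$ for any given $p<\infty$, locally in $\Ombar\times(T,\infty)$.

Hence they and their gradients are H\"older continuous. Schauder theory \cite{Sol,LSU}, applied in the same order, yields $u,c,n\in C^{2,1}(\Ombar\times[T+1,\infty))$ and a corresponding pressure. Replacing $T$ by $T+1$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
Let $H(s):=s_0\exp\int_{s_0}^sS$. Then $H(s_0)=s_0$ and $k^2:=H'(s_0)-1=s_0S(s_0)-1>0$. For small $\theta>0$ let $c_\theta$ solve
\[
 c''+\frac{N-1}rc'+H(c)-c=0,\qquad c(0)=s_0+\theta,\quad c'(0)=0 .
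\]
As $\theta\to0$, the functions $(c_\theta-s_0)/\theta$ converge in $C^1_{\rm loc}([0,\infty))$ to the solution $\psi$ of
\[
 \psi''+\frac{N-1}r\psi'+k^2\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0 .
\]
This is a Bessel equation, so $\psi'$ changes sign in $(0,\infty)$. For small $\theta$ there is therefore $R>0$ such that $c_\theta'(R)=0$, and $c_\theta$ is positive and nonconstant on $[0,R]$.

In $\Om:=B_R(0)$ put $c(x):=c_\theta(|x|)$ and $n:=H(c)$. Then $\na n=nS(c)\na c$ and $\Delta c-c+n=0$ in $\Om$, and $\partial_\nu n=\partial_\nu c=0$ on $\partial\Om$. So $(n,c,0)$ is the desired steady state.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Ahn} J. Ahn. Global well-posedness and asymptotic stabilization for chemotaxis system with signal-dependent sensitivity. \emph{J. Differential Equations} 266 (2019), 6866--6904.
\bibitem{AH} J. Ahn, S. Hwang. Boundedness in 2D Keller--Segel--Navier--Stokes systems with tensor-valued sensitivity. arXiv:2612.06702.
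\bibitem{AKL} J. Ahn, K. Kang, J. Lee. Eventual smoothness and stabilization of global weak solutions in parabolic--elliptic chemotaxis systems with logarithmic sensitivity. \emph{Nonlinear Anal. Real World Appl.} 49 (2019), 312--330.
\bibitem{Biler} P. Biler. Global solutions to some parabolic-elliptic systems of chemotaxis. \emph{Adv. Math. Sci. Appl.} 9 (1999), 347--359.
\bibitem{BLM} T. Black, J. Lankeit, M. Mizukami. Singular sensitivity in a Keller--Segel--fluid system. arXiv:1707.05528.
\bibitem{BLM2} T. Black, J. Lankeit, M. Mizukami. A Keller--Segel--fluid system with singular sensitivity: Generalized solutions. arXiv:1805.09085.
\bibitem{BLM3} T. Black, J. Lankeit, M. Mizukami. Stabilization in the Keller--Segel system with signal-dependent sensitivity. arXiv:1810.08876.
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.
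\bibitem{DLTW} L. Desvillettes, Ph. Lauren\c{c}ot, A. Trescases, M. Winkler. Weak solutions to triangular cross diffusion systems modeling chemotaxis with local sensing. \emph{Nonlinear Anal.} 226 (2023), 113153.
\bibitem{EI} S. D. Eidelman, S. D. Ivasishen. Investigation of the Green matrix for a homogeneous parabolic boundary value problem. \emph{Trans. Moscow Math. Soc.} 23 (1970), 179--242.
\bibitem{Fujie} K. Fujie. Boundedness in a fully parabolic chemotaxis system with singular sensitivity. \emph{J. Math. Anal. Appl.} 424 (2015), 675--684.
\bibitem{GS} Y. Giga, H. Sohr. Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains. \emph{J. Funct. Anal.} 102 (1991), 72--94.
\bibitem{KS} E. F. Keller, L. A. Segel. Initiation of slime mold aggregation viewed as an instability. \emph{J. Theoret. Biol.} 26 (1970), 399--415.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'ceva. \emph{Linear and quasilinear equations of parabolic type.} Amer. Math. Soc., Providence, 1968.
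\bibitem{Lankeit} J. Lankeit. A new approach toward boundedness in a two-dimensional parabolic chemotaxis system with singular sensitivity. \emph{Math. Methods Appl. Sci.} 39 (2016), 394--404.
\bibitem{LW} J. Lankeit, M. Winkler. A generalized solution concept for the Keller--Segel system with logarithmic sensitivity: global solvability for large nonradial data. \emph{NoDEA} 24 (2017), Art. 49.
\bibitem{Le} M. Le. An improvement toward global boundedness in a fully parabolic chemotaxis with singular sensitivity in any dimension. arXiv:2506.19318.
\bibitem{LNT} C.-S. Lin, W.-M. Ni, I. Takagi. Large amplitude stationary solutions to a chemotaxis system. \emph{J. Differential Equations} 72 (1988), 1--27.
\bibitem{Liu} J. Liu. A two-dimensional Keller--Segel--Navier--Stokes system with logarithmic sensitivity: generalized solutions and classical solutions. \emph{Calc. Var. Partial Differential Equations} 62 (2023), Art. 23.
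\bibitem{NSY} T. Nagai, T. Senba, K. Yoshida. Global existence of solutions to the parabolic systems of chemotaxis. \emph{RIMS K\^oky\^uroku} 1009 (1997), 22--28.
\bibitem{Nash} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{Schaaf} R. Schaaf. Stationary solutions of chemotaxis systems. \emph{Trans. Amer. Math. Soc.} 292 (1985), 531--556.
\bibitem{SWY1} F. Shi, W. Wang, G. Yang. Global regularity for the chemotaxis--Stokes system with signal consumption in $\R^3$. arXiv:2609.35204.
\bibitem{SWY2} F. Shi, W. Wang, G. Yang. Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707.
\bibitem{Simon} J. Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.
\bibitem{Sol} V. A. Solonnikov. Schauder estimates for the evolutionary generalized Stokes problem. \emph{Amer. Math. Soc. Transl. Ser. 2} 220 (2007), 165--200.
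\bibitem{Tao} Y. Tao. Boundedness in a chemotaxis model with oxygen consumption by bacteria. \emph{J. Math. Anal. Appl.} 381 (2011), 521--529.
\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler, R. E. Goldstein. Bacterial swimming and oxygen transport near contact lines. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.
\bibitem{W11} M. Winkler. Global solutions in a fully parabolic chemotaxis system with singular sensitivity. \emph{Math. Methods Appl. Sci.} 34 (2011), 176--190.
\bibitem{W12} M. Winkler. Global large-data solutions in a chemotaxis-(Navier--)Stokes system modeling cellular swimming in fluid drops. \emph{Comm. Partial Differential Equations} 37 (2012), 319--351.
\bibitem{W14} M. Winkler. Stabilization in a two-dimensional chemotaxis-Navier--Stokes system. \emph{Arch. Ration. Mech. Anal.} 211 (2014), 455--487.
\bibitem{W16} M. Winkler. Global weak solutions in a three-dimensional chemotaxis--Navier--Stokes system. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1329--1352.
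\bibitem{W17} M. Winkler. How far do chemotaxis-driven forces influence regularity in the Navier--Stokes system? \emph{Trans. Amer. Math. Soc.} 369 (2017), 3067--3125.
\bibitem{WY} M. Winkler, T. Yokota. Stabilization in the logarithmic Keller--Segel system. \emph{Nonlinear Anal.} 170 (2018), 123--141.
\end{thebibliography}
}
\end{document}
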